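\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}[.]

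\title{\bf Degree and polar degrees of tree tensor network varieties\\ via intersection theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosana and Schmidt expressed the degree of a tensor train variety through a recursion. We give a closed formula, valid for every tree tensor network variety, and extend it from the degree to all polar degrees. For bounded bond dimensions and bounded valence, all these numbers can be computed in polynomial time. We also find the asymptotics of the degree of long tensor trains, with an exponentially small relative error.
\end{abstract}

\tableofcontents

\section{Introduction}

The tensor train, Tucker and hierarchical Tucker formats all bound the ranks of a tensor along the edges of a tree \cite{Ose11,HK09}. Fix a finite tree with root $o$, and write $\ch(v)$ for the set of children of a vertex $v$. Each vertex has a \emph{local dimension} $d_v\ge1$, where $d_v=1$ means that it carries no tensor index. Each $v\ne o$ has a \emph{bond dimension} $D_v\geq 1$, attached to the edge to its parent. We put $D_o=1$.

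Let $H=\bigotimes_v\C^{d_v}$. Write $H=H_v\otimes H_v'$, where $H_v$ collects the factors of $v$ and its descendants. A tensor $T\in H$ has flattenings $T^{(v)}:(H'_v)^*\to H_v$. The \emph{tree tensor network variety} of signature $(D,d)$ is
\[
V_D=\{[T]\in\P(H)\mid \rank T^{(v)}\le D_v\text{ for all }v\}.
\]
The path $1,\dots,N$ rooted at $N$ gives the \emph{tensor train variety}. Put
\[
n_v(D)=d_v\prod_{u\in\ch(v)}D_u,\qquad m_v=n_v(D)-D_v .
\]
We call $D$ \emph{admissible} if
\begin{equation}\label{eq:adm}
D_v\le n_v(D)\quad\text{and}\quad D_u^2\le D_v\,n_v(D)\qquad\text{for all $v$ and all }u\in\ch(v).
\end{equation}
Every $V_D$ is defined by an admissible vector (see Section \ref{sec:ranks}), so this is no restriction.

Rosana and Schmidt \cite[Theorem 1]{RS26} computed the degree of tensor train varieties from their volume. Their formula contains a factor defined by a recursion, whose coefficients are character sums over all partitions of an integer that grows with $N$. Breiding and Santarsiero \cite{BS24} had treated the Tucker format, where the tree is a star. Ho\c{s}ten, Chakrabarty Paul, Schmidt and Skurt \cite{HCSS26} have since found the ideal of $V_D$ for every tree, as well as a lattice path count for the degree of tensor trains of order $3$. We know of no earlier degree formula for general trees.

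Take variables $x_{v,1},\dots,x_{v,D_v}$ for each vertex. Let $\cA_v$ be the list of the $n_v(D)$ linear forms
\[
\sum_{u\in\ch(v)}x_{u,i_u},\qquad 1\le i_u\le D_u,
\]
in which each choice of indices is repeated $d_v$ times. For a leaf, $\cA_v$ consists of $d_v$ zeros. Our first result is the following.

\begin{theorem}[Degree]\label{thm:degree}
For every tree and every admissible $D$, the degree of $V_D$ is the constant term of
\begin{equation}\label{eq:degree}
\prod_v\Bigg(\prod_{1\le i<j\le D_v}\Big(1-\frac{x_{v,j}}{x_{v,i}}\Big)\ \prod_{i=1}^{D_v}x_{v,i}^{-m_v}\prod_{a\in\cA_v}\Big(1-\frac a{x_{v,i}}\Big)^{-1}\Bigg),
\end{equation}
where $x_{o,1}=1$ and the last factors are expanded as geometric series.
\end{theorem}

The degree of an irreducible variety $X\subsetneq\P^q$ is the last of its \emph{polar degrees} $\delta_0(X),\dots,\delta_{\dim X}(X)$. The first nonzero one is the degree of the dual variety, and their sum is the generic Euclidean distance degree \cite[Theorem 5.4]{DHOST16}. For tensor trains they appear to have been known only for Segre products and for matrices \cite{Zha18}. We determine all of them, for all trees.

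Let $E\le D$ entrywise, where $E$ is admissible or $E=0$ (including $E_o=0$). Put $k_v=D_v-E_v$, and set $x_{v,i}=0$ for $i>k_v$ in the lists $\cA_v$ attached to $D$. With $\phi(t)=(1-t)/t$, define
\begin{equation}\label{eq:Phi}
\Phi_{D,E}=\prod_v\frac1{k_v!}\,
\frac{\prod_{i\le k_v}\prod_{a\in\cA_v}\phi(x_{v,i}-a)}
{\prod_{i,j\le k_v,\ i\ne j}\phi(x_{v,i}-x_{v,j})\ \prod_{a\in\cA_v,\ a\ne0}\phi(a)^{E_v}} .
\end{equation}
Expand each $1/(x_{v,i}-a)$ in powers of $a/x_{v,i}$, and each $1/(1-t)$ in powers of $t$. Let $\Res$ extract the coefficient of $\prod_v\prod_{i\le k_v}x_{v,i}^{-1}$, and put
\[
\mu(D,E)=\Res\Phi_{D,E},\qquad
\tau_k(D)=\Res\frac{x_{o,1}^k\,\Phi_{D,0}}{(1-x_{o,1})^{k+2}} .
\]

\begin{theorem}[Polar degrees]\label{thm:polar}
For every tree, every admissible $D$ and $0\le k<\dim\P(H)$,
\[
\delta_k(V_D)=\sum_{D=E^0>E^1>\dots>E^s}(-1)^s\,\mu(E^0,E^1)\cdots\mu(E^{s-1},E^s)\,\tau_k(E^s).
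\]
The sum runs over the strictly decreasing chains of admissible vectors, of any length $s\ge0$.
\end{theorem}

The number of chains can be very large, but they need not be listed. Define the \emph{width} of the signature as $w=\max_v\big(D_v+\sum_{u\in\ch(v)}D_u\big)$. For a tensor train, $w\le2\max_rD_r$.

\begin{theorem}[Complexity]\label{thm:time}
For fixed width, the degree and all polar degrees of $V_D$ can be computed with a number of bit operations that is polynomial in $\sum_vd_v$.
\end{theorem}

By comparison, for tensor trains with fixed local and bond dimensions, the character sums in \cite[Theorem 15]{RS26} have $\exp(\Theta(\sqrt N))$ terms. Our last result gives the size of the degree in this regime, which is the thermodynamic limit for matrix product states.

\begin{theorem}[Growth]\label{thm:growth}
Fix integers $b\ge1$ and $d\ge2$. Let $X_N\subset\P((\C^d)^{\otimes N})$ be the variety of tensors whose tensor train ranks are all at most $b$. There are constants $C,\Lambda>0$ and $0<\theta<1$ such that
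\[
\deg X_N=C\,\Lambda^N\,(\dim X_N)!\,\big(1+O(\theta^N)\big).
\]
The number $\Lambda$ is the largest eigenvalue of the operator \eqref{eq:transfer}, and
\[
\frac{(b^2-1)!}{(db^2-1)!}\le\Lambda\le\frac1{((d-1)b^2)!}.
\]
\end{theorem}

\begin{example}
Let all bond dimensions be $2$. The balanced binary tree with four leaves $\C^3$ gives a variety of dimension $19$ and degree $3877308$ in $\P^{80}$. The tensor train variety with $d=(3,3,3)$ has degree $306$ by \cite{RS26}. Its nonzero polar degrees are
\begin{center}
\begin{tabular}{cccccccccc}
\toprule
$k$&7&8&9&10&11&12&13&14&15\\
\midrule
$\delta_k$&297&1818&5328&9612&11646&9684&5400&1854&306\\
\bottomrule
\end{tabular}
\end{center}
Hence a generic weighted least squares problem on it has $45945$ complex critical points. Both computations are explained in Section \ref{sec:algorithm}.
\end{example}

We do not treat networks with cycles or the distance degree for the Frobenius norm, and we have no closed form for $\Lambda$ when $b>1$.

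Section \ref{sec:prelim} collects the tools. In Section \ref{sec:towers} we resolve $V_D$ by a tower of Grassmann bundles and describe all fibers of the resolution. Theorems \ref{thm:degree} and \ref{thm:polar} are proved in Sections \ref{sec:degree} and \ref{sec:polar}. Section \ref{sec:growth} proves Theorem \ref{thm:growth}; it is the only section whose proofs use \cite{RS26}. Section \ref{sec:algorithm} contains the proof of Theorem \ref{thm:time} and examples.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. The tangent and cotangent bundles of a smooth variety $Y$ are $\Theta_Y$ and $\Omega_Y$, the total Chern class is $c(\cdot)$, and $\CT$ denotes the constant term. We write $\equiv$ for equality in the Grothendieck group modulo trivial bundles.

The \emph{conormal variety} $\Con(X)\subset\P^q\times\check\P^q$ of an irreducible $X\subset\P^q$ is the closure of the set of pairs consisting of a smooth point of $X$ and a hyperplane tangent there. It is irreducible of dimension $q-1$, except that it is empty for $X=\P^q$. If $h,\check h$ are the two hyperplane classes, then
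\[
\delta_k(X)=\int_{\Con(X)}h^k\,\check h^{\,q-1-k},\qquad 0\le k<q .
\]

\subsection{The Gysin formula}
Let $A$ be a vector bundle of rank $n$ on a smooth variety, and let $a_1,\dots,a_n$ be the Chern roots of $A^*$. Let $p$ be the projection of the Grassmann bundle $\Gr(k,A)$, and let $U$ be its tautological subbundle. A symmetric polynomial $f(x_1,\dots,x_k)$, evaluated at the Chern roots of $U^*$, has push-forward
\begin{equation}\label{eq:gysin}
p_*f=\CT\ f(x)\prod_{i<j}\Big(1-\frac{x_j}{x_i}\Big)\prod_{i=1}^kx_i^{k-n}\prod_{l=1}^n\Big(1-\frac{a_l}{x_i}\Big)^{-1}.
\end{equation}
For $0<k<n$ this is the Grassmann case of \cite[Theorem 1.1]{DP17}. For $k=0$ it is trivial. For $k=n$ it follows from the Cauchy identity and the orthogonality of Schur polynomials \cite{Mac95}:
\begin{equation}\label{eq:schur}
\prod_{i,j}(1-x_iy_j)^{-1}=\sum_\lambda s_\lambda(x)s_\lambda(y),\qquad
\CT\ s_\lambda(x)s_\kappa(x^{-1})\prod_{i<j}\Big(1-\frac{x_j}{x_i}\Big)=\delta_{\lambda\kappa}.
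\end{equation}
In the second identity, $\lambda$ and $\kappa$ have at most as many parts as there are variables.

\subsection{Finiteness of the residues}\label{sec:finite}
Put $P=\sum_vD_vn_v(D)$. Every residue below is taken of a power series $f$ times at most $P$ factors
\[
\frac1{x_{v,i}-a}=\sum_{l\ge0}a^l\,x_{v,i}^{-l-1},\qquad a\in\cA_v .
\]
Counting total degree shows that only terms of $f$ of degree at most $P$ contribute. Now count the degree in the variables of the proper descendants of $v$. The factors at those vertices contribute at least $-P$, the displayed factor contributes $l$, and everything else contributes a nonnegative amount. Hence only $l\le P$ matters. All series may therefore be truncated at order $P$.

\subsection{Ranks along a tree}\label{sec:ranks}
For a family $U$ of subspaces $U_v\subset H_v$ put
\[
A_v(U)=\C^{d_v}\otimes\bigotimes_{u\in\ch(v)}U_u\subset H_v .
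\]
The family is \emph{nested} if $U_v\subset A_v(U)$ for all $v$. For $T\neq0$ let $R_v=R_v(T)$ be the image of $T^{(v)}$, so that $R_o=\C T$. We call $(\dim R_v)_v$ the \emph{rank vector} of $T$. The next lemma is known \cite{HK09,JSV25}, and we include the short proof.

\begin{lemma}\label{lem:ranks}
The family $R(T)$ is nested, and it is contained in every nested family $U$ with $T\in U_o$. The rank vectors of nonzero tensors are exactly the admissible vectors.
\end{lemma}

\begin{proof}
We have $T\in R_u\otimes H_u'$ for each child $u$ of $v$. Intersecting these spaces gives $T\in A_v(R)\otimes H_v'$, so $R$ is nested. If $U$ is nested and $T\in U_o$, induction from the root gives $T\in U_v\otimes H_v'$, so $R_v\subset U_v$.

Let $E$ be the rank vector of $T$. Nestedness gives $E_v\le n_v(E)$. For $u\in\ch(v)$, the space $R_u$ is spanned by the contractions of vectors of $R_v\subset A_v(R)$ with covectors on the factors other than $R_u$. Hence $E_u\le E_v\,n_v(E)/E_u$.

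Conversely, let $E$ be admissible. At each vertex $v$, place a general element of the tensor product of $\C^{d_v}$ with the bond spaces of the incident edges. By \eqref{eq:adm}, it defines an injective map from any one incident bond space to the product of the other factors. Contract along all edges. If one edge is cut, each half of the tree defines a map on its bond space. This map is a composition of tensor products of injections, hence injective. The flattening at the edge above $v$ therefore has rank $E_v$.
\end{proof}

If $D$ violates \eqref{eq:adm}, the lemma shows that the entry on the left of the violated inequality can be lowered without changing $V_D$. From now on $D$ is admissible. Then $V_D$ is the disjoint union of the sets $S_E$ of tensors with rank vector $E$, taken over the admissible $E\le D$.

\section{Towers and their fibers}\label{sec:towers}

Let $Y_D$ be the variety of nested families with $\dim U_v=D_v$. We may choose the $U_v$ one at a time, children before parents. This presents $Y_D$ as a tower of Grassmann bundles $\Gr(D_v,A_v(U))$. It is smooth, irreducible and projective, of dimension
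\[
m=\sum_vD_vm_v .
\]
Let $\pi:Y_D\to\P(H)$ send $U$ to $U_o$. For stars this is the Kempf--Weyman desingularization used in \cite{LW07}. For paths it is a framed quiver moduli space as in \cite{Rei08}; see also the birational parametrization in \cite{BFHP25}.

By Lemma \ref{lem:ranks}, the image of $\pi$ lies in $V_D$, and the fiber over $[T]\in S_E$ is
\[
F_T=\{U\in Y_D\mid R_v(T)\subset U_v\text{ for all }v\}.
\]
This is again a tower, now of the Grassmann bundles $\Gr(k_v,A_v(U)/R_v)$ with $k_v=D_v-E_v$. In particular it is nonempty and smooth, of dimension $\sum_vk_vm_v$.

\begin{proposition}\label{prop:fibers}
The map $\pi:Y_D\to V_D$ is surjective and is an isomorphism over $S_D$. For each admissible $E\le D$ the following hold.
\begin{enumerate}
\item $S_E$ is smooth and irreducible, with closure $V_E$.
\item $\pi^{-1}(S_E)$ is smooth and irreducible, and its map to $S_E$ is a submersion.
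\item Let $\cN$ be the normal bundle of $\pi^{-1}(S_E)$ in $Y_D$. Then $d\pi$ maps every fiber of $\cN$ injectively to the normal space of $S_E$ in $\P(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $S_E$ and its preimage their reduced structures. The flattenings have constant rank on $S_E$, so the $R_v$ form vector bundles there. Thus $\pi^{-1}(S_E)$ is the tower over $S_E$ of the Grassmann bundles $\Gr(k_v,A_v(U)/R_v)$. For $E=D$ this identifies $S_D$ with an open subset of $Y_D$, which is nonempty by Lemma \ref{lem:ranks}. This proves the first sentence and (1) for $E=D$. Replacing $D$ by $E$ gives (1) in general, and (2) follows.

A tangent vector to $Y_D$ at $U\in F_T$ is a nested family of direct summands $\widetilde U_v\subset H_v\otimes\C[\epsilon]$ lifting $U$, where $\epsilon^2=0$. If $d\pi$ kills it, then $T\in\widetilde U_o$. Induction from the root gives $T\in\widetilde U_v\otimes H_v'$, and contraction with $(H_v')^*$ gives $R_v\subset\widetilde U_v$. So the vector is tangent to the tower $F_T$.

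Now suppose that $d\pi(\eta)$ is tangent to $S_E$. By (2) there is $\eta'$ tangent to $\pi^{-1}(S_E)$ with the same image. Then $\eta-\eta'$ is tangent to $F_T$, so $\eta$ is tangent to $\pi^{-1}(S_E)$. This is (3).
\end{proof}

We now integrate over $Y_D$ and over its fibers at the same time. Let $F=F_T$ with $[T]\in S_E$, or let $F=Y_D$ with $E=0$ and all $R_v=0$. Regard $x_{v,1},\dots,x_{v,k_v}$ as the Chern roots of $(U_v/R_v)^*$, and set the other $x_{v,i}$ to zero. Then $\cA_v$ is the list of Chern roots of $A_v(U)^*$ on $F$.

\begin{lemma}\label{lem:integrate}
If the power series $f$ is symmetric in the variables of each vertex, then
\begin{align}
\int_Ff&=\CT\ f\prod_v\ \prod_{i<j\le k_v}\Big(1-\frac{x_{v,j}}{x_{v,i}}\Big)\prod_{i\le k_v}x_{v,i}^{-m_v}\prod_{a\in\cA_v}\Big(1-\frac a{x_{v,i}}\Big)^{-1}\label{eq:int1}\\
&=\Res\ f\prod_v\frac1{k_v!}\prod_{i\le k_v}\frac{x_{v,i}^{E_v}\prod_{j\le k_v,\ j\ne i}(x_{v,i}-x_{v,j})}{\prod_{a\in\cA_v}(x_{v,i}-a)} .\label{eq:int2}
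\end{align}
\end{lemma}

\begin{proof}
The bundle $A_v(U)/R_v$ has rank $k_v+m_v$ and the same Chern classes as $A_v(U)$. Applying \eqref{eq:gysin} at each vertex, parents before children, gives \eqref{eq:int1}. When $\CT$ is rewritten as $\Res$, the factor of $v$ becomes
\[
\prod_{i<j}(x_{v,i}-x_{v,j})\ \prod_i\frac{x_{v,i}^{E_v+i-1}}{\prod_{a}(x_{v,i}-a)} .
\]
Average over the permutations of the variables of $v$. This replaces $\prod_ix_{v,i}^{i-1}$ by $\frac1{k_v!}\prod_{i<j}(x_{v,j}-x_{v,i})$, which gives \eqref{eq:int2}.
\end{proof}

\section{Evaluating the degree}\label{sec:degree}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
The map $\pi$ is birational onto $V_D$, and $\pi^*\mathcal O(1)=U_o^*$. Hence $\deg V_D=\int_{Y_D}x_{o,1}^m$. Apply \eqref{eq:int1} with $E=0$. The resulting expression is homogeneous of degree $0$, so setting $x_{o,1}=1$ does not change its constant term.
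\end{proof}

For tensor trains the formula can be written without signs or denominators. Let $c^\lambda_{\nu^1,\dots,\nu^d}$ be the Littlewood--Richardson coefficient of $s_\lambda$ in $s_{\nu^1}\cdots s_{\nu^d}$, and put
\[
K_d(\lambda,\kappa)=\sum_{\nu^1,\dots,\nu^d}c^\lambda_{\nu^1,\dots,\nu^d}\,c^\kappa_{\nu^1,\dots,\nu^d}.
\]
Up to normalization, these are the character sums of \cite[Theorem 15]{RS26}.

\begin{corollary}\label{cor:positive}
The degree of a tensor train variety is
\[
\sum_{\lambda^1,\dots,\lambda^N}\ \prod_{r=2}^NK_{d_r}\big(\lambda^{r-1}+(m_{r-1}^{D_{r-1}}),\,\lambda^r\big),
\]
where $\lambda^r$ runs over the partitions of $\sum_{i<r}D_im_i$ with at most $D_r$ parts. It is also the dimension of the space of polynomials $f$ in matrices $M^r_j\in\C^{D_{r-1}\times D_r}$, $2\le r\le N$, $1\le j\le d_r$, that satisfy
\[
f\big((g_{r-1}M^r_jg_r^{-1})_{r,j}\big)=f(M)\prod_{r<N}\det(g_r)^{m_r}\qquad\text{for all }g_r\in\mathrm{GL}(D_r)\text{ with }g_N=1 .
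\]
\end{corollary}

\begin{proof}
By the first identity in \eqref{eq:schur},
\[
\prod_{i,j}(1-x_{r-1,j}/x_{r,i})^{-d_r}=\sum_{\lambda,\kappa}K_{d_r}(\lambda,\kappa)\,s_\lambda(x_{r-1})\,s_\kappa(x_r^{-1}).
\]
Insert this in \eqref{eq:degree} and apply the second identity at each $r<N$. This gives the sum. The product of the displayed series over $r\ge2$ is the character of the ring of polynomials in the $M^r_j$. By the second identity, the constant term is the multiplicity of $\prod_r\det^{m_r}$ in this character.
\end{proof}

The second statement is a nonabelian analogue of the formula for volumes of flow polytopes in terms of Kostant partition functions, due to Postnikov--Stanley and Baldoni--Vergne \cite{BV08}.

\section{Evaluating the polar degrees}\label{sec:polar}

The other polar degrees cannot be read off from $Y_D$ alone, because a hyperplane section of $Y_D$ may be singular over a smaller stratum. We separate the contributions of the strata and compute each of them. The first step is an instance of the push-forward of conormal cycles of Sabbah and Kennedy \cite{Sab85,Ken90}. We prove it directly, together with the multiplicities.

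\subsection{Decomposition into conormal varieties}
For admissible $E\le D$, let $F$ be a general fiber over $S_E$. Let $\cN$ be as in Proposition \ref{prop:fibers}, of rank $\rho$, and put
\begin{equation}\label{eq:nu}
\nu_E=\int_F\frac{c(\Omega_F)\,c_\rho(\cN^*)}{c(\cN)} .
\end{equation}
Write $Y=Y_D$ and $\P^q=\P(H)$. The pull-back of $h$ to $Y$ is again called $h$.

\begin{proposition}\label{prop:conormal}
For $0\le k<q$,
\[
\int_Y\frac{h^k\,c(\Omega_Y)}{(1-h)^{k+2}}=\sum_{E\le D}\nu_E\,\delta_k(V_E),
\]
where $E$ runs over admissible vectors.
\end{proposition}

\begin{proof}
\emph{Step 1: the decomposition.}
Let $L=\pi^*\mathcal O(1)$, and let $J$ be its bundle of first jets, an extension of $L$ by $\Omega_Y\otimes L$. On $Y\times\check\P^q$, the bundle $\mathcal J=J\boxtimes\mathcal O(1)$ has rank $m+1$. It has a section that sends $(y,[\xi])$ to the jet of $\xi\circ\pi$ at $y$. Let $\cZ$ be the zero scheme of this section and $z\in A_{q-1}(\cZ)$ its localized top Chern class. We use the following facts from \cite[\S6.3 and \S14.1]{Ful98}. The class $z$ pushes forward to $c_{m+1}(\mathcal J)$. On a smooth open part of $\cZ$, it is the top Chern class of the \emph{excess bundle}, which is the quotient of $\mathcal J$ by the normal bundle of $\cZ$.

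Suppose $(y,[\xi])\in\cZ$ and $\pi(y)\in S_E$. By Proposition \ref{prop:fibers}(2), the hyperplane $\xi$ is tangent to $S_E$ at $\pi(y)$. So $g=(\pi\times\mathrm{id})|_{\cZ}$ is proper and has image in $\bigcup_E\Con(V_E)$. The components of this union have dimension $q-1$. Hence
\[
g_*z=\sum_E\nu'_E\,[\Con(V_E)]
\]
for some integers $\nu'_E$. Multiplying by $h^k\check h^{q-1-k}$ gives
\[
\sum_E\nu'_E\,\delta_k(V_E)=\int_Yc_{m-k}(J)\,h^k=\sum_{l\geq k}\binom{l+1}{k+1}\int_Yc_{m-l}(\Omega_Y)\,h^l=\int_Y\frac{h^k\,c(\Omega_Y)}{(1-h)^{k+2}} .
\]
It remains to prove $\nu'_E=\nu_E$ whenever $V_E\ne\P^q$.

\emph{Step 2: the general fiber of $g$.}
Put $S=S_E$, with conormal bundle $N_S^*$. Then $C_S=\P(N_S^*)$ is open and dense in $\Con(V_E)$. By Proposition \ref{prop:fibers}(3), the map $\pi^*N_S^*\to\cN^*$ is surjective. Let $W$ be the projectivization of its kernel. It is smooth, possibly empty, and equals $g^{-1}(C_S)$ as a set.

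A point $(p,[\xi])\in C_S$ gives a section $\sigma_\xi$ of $\cN^*$ on $F=\pi^{-1}(p)$, up to scale. Its zero scheme $Z$ is the fiber of $W\to C_S$. By generic smoothness, there is a dense open $C^\circ\subset C_S$ over which $W\to C_S$ is smooth. We choose it disjoint from the other conormal varieties. For points of $C^\circ$, the scheme $Z$ is empty or smooth of codimension $\rho$ in $F$. In other words, $\sigma_\xi$ is transverse to the zero section.

\emph{Step 3: the open subscheme $g^{-1}(C^\circ)$ of $\cZ$ is smooth.}
Take a point $(y,[\xi])$ in it. Choose analytic coordinates $(s,s')$ near $\pi(y)$ with $S=\{s'=0\}$. By Proposition \ref{prop:fibers}(2), there are coordinates $(s,f,t)$ near $y$ such that $\pi^{-1}(S)=\{t=0\}$ and
\[
\pi(s,f,t)=\big(s,\ B(s,f)\,t+O(t^2)\big)
\]
for a matrix $B$. Hyperplanes through a point correspond to covectors $\alpha\,ds+\beta\,ds'$ at that point, up to scale. The scheme $\cZ$ is defined by the vanishing of the pulled back covector. Its components along $ds$, $df$ and $dt$ give the equations
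\[
\alpha+O(t)=0,\qquad \partial_f(\beta B)\,t+O(t^2)=0,\qquad \beta B+O(t)=0 .
\]
Here $\beta B(s,\cdot)$ represents $\sigma_\xi$, so $\partial_f(\beta B)$ has rank $\rho$ at our point. By Nakayama's lemma, the middle equations generate the ideal $(t_1,\dots,t_\rho)$ in the local ring. Thus $\cZ$ is locally defined by $t=0$, $\alpha=0$ and $\beta B=0$. These are the equations of $W$.

\emph{Step 4: the multiplicity.}
Restrict $g_*z$ to $C^\circ$. By Step 3, $\nu_E'$ is the integral over a fiber $Z$ of the top Chern class of the excess bundle, whose rank is $\dim Z$. On $Z$, every bundle pulled back from $C^\circ$ is trivial, and the normal bundle of $Z$ in $F$ is $\cN^*$. Therefore
\[
\Theta_Y\equiv\Theta_F+\cN\equiv\Theta_Z+\cN^*+\cN,\qquad \mathcal J\equiv\Omega_Y\equiv\Omega_Z+\cN+\cN^* .
\]
The normal bundle of $W$ in $Y\times\check\P^q$ restricts to $\Theta_Y-\Theta_Z\equiv\cN+\cN^*$. The excess bundle is thus $\equiv\Omega_Z$, and $\nu_E'=\int_Zc(\Omega_Z)$. Since $\Omega_Z\equiv\Omega_F-\cN$ and $Z$ has class $c_\rho(\cN^*)$ in $F$, this is \eqref{eq:nu}. If $Z$ is empty, both numbers vanish.
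\end{proof}

\subsection{The multiplicities as residues}
We now evaluate both sides of Proposition \ref{prop:conormal}.

\begin{proposition}\label{prop:residues}
We have $\nu_E=\mu(D,E)$, and the left side of Proposition \ref{prop:conormal} equals $\tau_k(D)$.
\end{proposition}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:integrate}, and write $A_v=A_v(U)$. The tower structure gives $\Theta_F\equiv\sum_v\Hom(U_v/R_v,A_v/U_v)$. Hence
\[
c(\Omega_F)=\prod_v\prod_{i\le k_v}\frac{\prod_{a\in\cA_v}(1-x_{v,i}+a)}{(1-x_{v,i})^{E_v}\prod_{j\le k_v,\ j\ne i}(1-x_{v,i}+x_{v,j})} .
\]
Combining this with \eqref{eq:int2}, we get
\begin{equation}\label{eq:int3}
\int_Ff\,c(\Omega_F)=\Res\ f\prod_v\frac1{k_v!}\prod_{i\le k_v}\frac{\prod_{a\in\cA_v}\phi(x_{v,i}-a)}{\phi(x_{v,i})^{E_v}\prod_{j\le k_v,\ j\ne i}\phi(x_{v,i}-x_{v,j})} .
\end{equation}
For $E=0$ and $f=x_{o,1}^k(1-x_{o,1})^{-k-2}$, this is the claim about $\tau_k(D)$.

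Now let $E$ be admissible, so that $k_o=0$. On $F$ we have $\cN\equiv\Theta_Y-\Theta_F\equiv\sum_vE_v(A_v-U_v)$. Therefore
\begin{equation}\label{eq:cN}
c(\cN^*)=\prod_v\Bigg(\frac{\prod_{a\in\cA_v,\ a\neq0}(1+a)}{\prod_{i\le k_v}(1+x_{v,i})}\Bigg)^{E_v}.
\end{equation}
For $u\in\ch(v)$ and $i\le k_u$, the form $x_{u,i}$ occurs $n_v(E)/E_u$ times in $\cA_v$. Admissibility of $E$ says that $E_vn_v(E)/E_u\ge E_u$. So all denominators in \eqref{eq:cN} cancel, and $c(\cN^*)=\prod_\ell(1+\ell)$ for a list of linear forms $\ell$. Since $\cA_v$ has $n_v(E)$ zero entries, the length of this list is
\[
\sum_vE_v\big(n_v(D)-n_v(E)-k_v\big)=\dim Y-\dim F-\dim S_E=\rho .
\]
It follows that $c_\rho(\cN^*)=\prod_\ell\ell$, and
\[
\frac{c_\rho(\cN^*)}{c(\cN)}=\prod_\ell\frac1{\phi(\ell)}=\prod_v\Bigg(\frac{\prod_{i\le k_v}\phi(x_{v,i})}{\prod_{a\in\cA_v,\ a\ne0}\phi(a)}\Bigg)^{E_v}.
\]
Take this power series as $f$ in \eqref{eq:int3}. The factors $\phi(x_{v,i})^{E_v}$ cancel, and what remains is $\Phi_{D,E}$.
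\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
By Propositions \ref{prop:conormal} and \ref{prop:residues}, every admissible $D$ satisfies
\begin{equation}\label{eq:triangular}
\tau_k(D)=\sum_{E\le D}\mu(D,E)\,\delta_k(V_E).
\end{equation}
The matrix $\mu$, indexed by admissible vectors, is triangular, and $\mu(D,D)=1$ because $\Phi_{D,D}$ is an empty product. Hence $\mu^{-1}=\sum_{s\geq0}(-1)^s(\mu-I)^s$. Expanding the powers gives the sum over chains.
\end{proof}

\section{Growth of the degree}\label{sec:growth}

In this section $b\ge1$ and $d\ge2$ are integers, and $p=(d-1)b^2$. For $e\ge b$, let $X_{n,e}$ be the tensor train variety with local dimensions $(e,d,\dots,d,e)$, with $n$ inner sites, and with all bond dimensions equal to $b$. Put
\[
v_n(e)=\frac{\deg X_{n,e}}{(\dim X_{n,e})!}.
\]
Let $l\ge1$ be minimal with $d^l\ge b$. The first and last $l-1$ rank conditions of $X_N$ are vacuous, so $X_N=X_{N-2l,\,d^l}$ for $N\ge 2l$.

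\subsection{The transfer operator}
Let $\mathcal D$ be the set of positive semidefinite Hermitian $b\times b$ matrices of trace $1$, with normalized Lebesgue measure. Let $M$ be a Haar distributed $db\times b$ matrix with orthonormal columns, cut into square blocks $M_1,\dots,M_d$. Put $L_M(\Sigma)=\sum_jM_j\Sigma M_j^*$ and $\gamma=\deg\Gr(b,db)/p!$. For functions $f$ on $\mathcal D$ define
\begin{equation}\label{eq:transfer}
(\cT f)(\Sigma)=\gamma\,\det(\Sigma)^{(d-1)b}\ \mathbb E\,f(L_M(\Sigma)).
\end{equation}
Apart from the factor $\gamma$, this is the recursion step of Rosana and Schmidt. For $X_{n,e}$, their volume formula \cite[Corollary 11]{RS26} says that $v_n(e)$ is a positive constant, independent of $n$, times $\mathbb E\,(\cT^nf_e)(Q^*Q)$. Here $f_e=\det^{e-b}$, and $Q$ is uniform on the unit sphere of $\C^{e\times b}$.

We also use a standard fact about Wishart matrices; see \cite{ZS01}. If $G$ is uniform on the unit sphere of $\C^{k\times b}$ with $k\geq b$, then $\Sigma=G^*G$ has density proportional to $\det^{k-b}$ on $\mathcal D$. By unitary invariance, $G\Sigma^{-1/2}$ is Haar distributed and independent of $\Sigma$. Taking $k=e$ gives
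\begin{equation}\label{eq:moment}
v_n(e)=c_e\,\langle\cT^nf_e,f_e\rangle_{L^2(\mathcal D)}\qquad\text{with } c_e>0 .
\end{equation}

\begin{proposition}\label{prop:operator}
The operator $\cT$ on $L^2(\mathcal D)$ is self-adjoint, positive semidefinite and compact. Its norm is at most $\gamma b^{-p}$.
\end{proposition}

\begin{proof}
Take $k=db$ above, and cut $G$ into square blocks $G_j$. Then for real $f,g$,
\begin{equation}\label{eq:form}
\langle\cT f,g\rangle=\kappa\ \mathbb E\Big[f\Big(\sum_jG_jG_j^*\Big)\,g\Big(\sum_jG_j^*G_j\Big)\Big],\qquad \kappa=\gamma\int_{\mathcal D}\det{}^{(d-1)b}.
\end{equation}
The law of $G$ is unchanged when each block is multiplied on either side by its own unitary matrix. So, given the singular values of all blocks, the two sums in \eqref{eq:form} are independent and identically distributed. Hence the form \eqref{eq:form} is symmetric and positive semidefinite. Both sums have density $\gamma\det^{(d-1)b}/\kappa\le\gamma b^{-p}/\kappa$. By H\"older's inequality, $\cT$ has norm at most $\gamma b^{-p}$ on each of $L^1$, $L^2$ and $L^\infty$.

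Compactness is trivial for $b=1$, so let $b\ge2$. Fix a positive definite $\Sigma\in\mathcal D$. We claim that $M\mapsto L_M(\Sigma)$ is almost everywhere a submersion to the Hermitian matrices of trace $1$. The map is real analytic on a connected manifold, so it suffices to find one such point.

Write $\Sigma=P_1+P_2$, where each $P_j$ is positive definite with simple spectrum. For unitary $Q_1,Q_2$, put $M_j=Q_jP_j^{1/2}\Sigma^{-1/2}$ for $j=1,2$ and $M_j=0$ for $j>2$. Then $L_M(\Sigma)=B_1+B_2$ with $B_j=Q_jP_jQ_j^*$. Choose the $Q_j$ so that no eigenvector of $B_1$ is orthogonal to an eigenvector of $B_2$. A Hermitian matrix orthogonal to all derivatives with respect to $Q_1$ and $Q_2$ commutes with both $B_1$ and $B_2$, so it is scalar. This proves the claim.

Next we show that the measure $\det(\Sigma)^{(d-1)b}\,\mathrm{Law}(L_M(\Sigma))$ depends continuously on $\Sigma\in\mathcal D$ in total variation. At singular matrices this holds because the determinant tends to zero. Let $\Sigma_0$ be positive definite. Take a smooth cutoff $0\le\psi(M)\le1$ of mean greater than $1-\varepsilon$, supported where $M\mapsto L_M(\Sigma_0)$ is a submersion. By the implicit function theorem, for $\Sigma$ near $\Sigma_0$ the push-forward of $\psi(M)\,dM$ has a density that is jointly continuous in $\Sigma$ and in the point of $\mathcal D$. The remaining mass is below $\varepsilon$, and continuity follows.

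Since $\mathcal D$ is compact, the continuity is uniform. Let $\Pi$ be the operator that averages over the cells of a sufficiently fine finite partition of $\mathcal D$. Then $\cT-\Pi\cT$ has arbitrarily small norm on $L^\infty$, and norm at most $2\gamma b^{-p}$ on $L^1$. By the Riesz--Thorin theorem, its norm on $L^2$ is arbitrarily small. As $\Pi\cT$ has finite rank, $\cT$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Proposition \ref{prop:operator}, $\Lambda=\|\cT\|>0$ is an eigenvalue, and the rest of the spectrum lies in $[0,\theta\Lambda]$ for some $\theta<1$. Let $g$ be a real unit eigenfunction for $\Lambda$. By \eqref{eq:form}, $\langle\cT|g|,|g|\rangle\ge\langle\cT g,g\rangle=\Lambda$, so $|g|$ is also an eigenfunction for $\Lambda$. Since $f_e>0$ almost everywhere, $f_e$ is not orthogonal to $|g|$. The spectral theorem and \eqref{eq:moment} now give
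\[
v_n(e)=C_e\Lambda^n(1+O(\theta^n))\qquad\text{with }C_e>0.
\]
Taking $e=d^l$ and $n=N-2l$ gives the asymptotic formula.

The degree of $\Gr(b,db)$ counts standard Young tableaux of a shape with $b$ rows and $p$ boxes. It is therefore at most $b^p$, and $\Lambda\le\gamma b^{-p}\le1/p!$. For the lower bound, note that $X_{0,b}=\P^{b^2-1}$ and $X_{1,b}=\P^{db^2-1}$. By \eqref{eq:moment},
\[
\Lambda\ge \frac{v_1(b)}{v_0(b)}=\frac{(b^2-1)!}{(db^2-1)!}.\qedhere
\]
\end{proof}

\section{Algorithmic evaluation}\label{sec:algorithm}

\begin{proof}[Proof of Theorem \ref{thm:time}]
The number $P$ of Section \ref{sec:finite} satisfies $P\le2^w\sum_vd_v$. It bounds the number of vertices, the dimension of $V_D$, and $L=\sum_v(D_v-1)$. On admissible vectors $E\le D$ we have $(\mu-I)^{L+1}=0$. So \eqref{eq:triangular} gives
\[
\delta_k(V_D)=\sum_{j=0}^L(-1)^j\binom{L+1}{j+1}\,(\mu^j\tau_k)(D).
\]
It suffices to compute $(\mu^j\tau_k)(D)$ for given $j,k\le P$.

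This number is a sum over weakly decreasing chains $D=E^0\ge\dots\ge E^j$ of admissible vectors. Call $(E^0_v,\dots,E^j_v)$ the \emph{history} of $v$. It is weakly decreasing with values in $\{1,\dots,w\}$, so each vertex has at most $(j+1)^w$ possible histories.

Use separate variables for the $j+1$ residues in a summand. The total number of variables at $v$ is then
\[
\sum_{t=1}^j(E_v^{t-1}-E_v^t)+E_v^j=D_v .
\]
By \eqref{eq:Phi}, the summand is the residue of a product $\prod_v\varphi_v$, where $\varphi_v$ depends only on the histories and variables of $v$ and its children. The inequalities \eqref{eq:adm} at $v$ depend only on the same histories. We set $\varphi_v=0$ if they fail for some $E^t$, and may then sum over all histories independently. After truncation as in Section \ref{sec:finite}, each $\varphi_v$ is a Laurent polynomial in at most $w$ variables, with exponents bounded by a polynomial in $P$.

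Now proceed from the leaves to the root. For each history of $v$, compute the Laurent polynomial
\[
G_v=\sum_{\text{histories of the children}}\ \Res_{\text{variables of the children}}\Big(\varphi_v\prod_{u\in\ch(v)}G_u\Big)
\]
in the variables of $v$. The root has only one history, and the residue of $G_o$ is the required number. The exponents of $G_v$ are bounded by those of $\varphi_v$, so each step takes polynomially many arithmetic operations.

It remains to bound the size of the numbers. All denominators divide $\prod_vD_v!$. The sum of the absolute values of the coefficients is submultiplicative. Each summand is a product of polynomially many truncated series, and for each of them the logarithm of this sum is polynomial in $P$. So is the logarithm of the number of summands. Hence all numbers have polynomial bit length.

The constant term \eqref{eq:degree} is computed by the same elimination, with no histories.
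\end{proof}

\subsection{Examples: degrees}
All bond dimensions below are $2$. For tensor trains with $d=(3,2,4)$ and $d=(4,2,4)$, Corollary \ref{cor:positive} gives
\begin{align*}
s_{(4,2)}(1^4)+3s_{(3,3)}(1^4)&=126+3\cdot50=276,\\
s_{(6,2)}(1^4)+3s_{(5,3)}(1^4)+6s_{(4,4)}(1^4)&=360+3\cdot280+6\cdot105=1830 .
\end{align*}
These agree with \cite[Section 7]{RS26} and \cite[Table 1]{HCSS26}.

Next take a root with two children $v,v'$, each having two leaves $\C^3$, and let $d_o=d_v=d_{v'}=1$. The root contributes $\prod_{i,j}(1-x_{v,i}-x_{v',j})^{-1}$ to \eqref{eq:degree}. By Cauchy's determinant, the coefficient of $s_\lambda(x_v)s_{\lambda'}(x_{v'})$ in this product is $\det\binom{l_i+l'_j}{l_i}$, where $l=\lambda+(1,0)$ and $l'=\lambda'+(1,0)$. The constant term over either half of the tree sends $s_{(6,2)},s_{(5,3)},s_{(4,4)}$ to $3,9,15$, and all other Schur polynomials to $0$. The degree is therefore
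\[
\begin{pmatrix}3&9&15\end{pmatrix}
\begin{pmatrix}19296&13800&4950\\13800&11424&4410\\4950&4410&1764\end{pmatrix}
\begin{pmatrix}3\\9\\15\end{pmatrix}=3877308 .
\]

\subsection{Examples: polar degrees}
Root the tensor train with $d=(3,3,3)$ at its middle vertex. For the three admissible $E<D$, the pair $(\rho,\dim F)$ is $(5,1)$, $(5,1)$ or $(7,2)$. So $\mu(D,E)=0$ by \eqref{eq:nu}, and $\delta_k=\tau_k(D)$. Here $Y_D$ is the projectivization of a bundle on $\P^2\times\P^2$ with Segre class $s(y,z)=(1+y)^9(1+z)^9(1+y+z)^{-3}$. This gives
\[
\sum_j\delta_{15-j}\,t^j=[y^2z^2]\ \frac{s(y,z)}{s(-ty,-tz)}\cdot\frac{(1+t-ty)^3(1+t-tz)^3}{(1+t)^2},
\]
whose coefficients are listed in the introduction.

The longer chains in Theorem \ref{thm:polar} are needed in general. Take $d=(4,2,4)$, again rooted in the middle. This is the variety $X_5$ of Theorem \ref{thm:growth} for five qubits and $b=2$. The only nonzero $\mu(D,E)$ with $E<D$ belongs to $E=(1,1)$, and it equals
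\[
\Res\frac{\phi(y)^2\phi(z)^2}{\phi(y+z)^2}=2 .
\]
One finds $(\tau_0,\tau_1)=(48,336)$ for $D$ and $(24,136)$ for $E$. Hence $\delta_0=0$ and $\delta_1=64$. The dual variety thus has codimension $2$ and degree $64$.

\end{document}
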